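\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\FF}{\mathbb{F}}

\title[Snowden's characterization of Jacobi sums]
{A short proof of Snowden's characterization of Jacobi sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved that three identities characterize the Jacobi sums of finite fields. We give a short proof of his theorem by taking the binomial theorem as the definition of addition. The three identities then say that addition is commutative, associative, and well defined. Negatives exist because the sum of all the elements is zero.
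\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jacobi functions}

Consider a finite abelian group $M$ of order $m$, written multiplicatively, and a function $J \colon M \times M \to \bC$. Write $\delta$ for the indicator function of $1 \in M$, and set
\[
J^*(\alpha,\beta)=J(\alpha,\beta)-\delta(\alpha)-\delta(\beta).
\]
Following Snowden \cite{Sno}, we call $J$ a \emph{Jacobi function} if the identities below hold for all values of the variables in $M$:
\begin{itemize}
\item[(A)] $J(\alpha,\beta)=J(\beta,\alpha)$.
\item[(B)] $J^*(\alpha,\beta)\,J^*(\alpha\beta,\gamma)=J^*(\alpha,\beta\gamma)\,J^*(\beta,\gamma)$.
\item[(C)] $\sum_{\gamma \in M} J(\alpha_1\gamma,\alpha_2\gamma^{-1})\,J(\alpha_3\gamma,\alpha_4\gamma^{-1})=J(\alpha_1\alpha_4,\alpha_2\alpha_3)$.
\end{itemize}
In the motivating example, $M$ is the character group of $\FF^*$ for a finite field $\FF$, and $J(\alpha,\beta)$ is the normalized Jacobi sum $\frac{1}{m}\sum_{x \ne 0,1}\alpha(x)\beta(1-x)$; see \cite[\S 3]{Sno}.

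\subsection{The main theorem}

Snowden's theorem says that a non-trivial group carries no other examples. Denote the dual group of $M$ by $\hat{M}$, and the pairing of $\alpha \in M$ with $x \in \hat{M}$ by $\alpha(x)$. Give $F=\hat{M} \sqcup \{0\}$ the multiplication that extends that of $\hat{M}$ by the rule $0x=x0=0$, which is forced if $0$ is to be the zero of a field.

\begin{theorem}[Snowden] \label{thm:main}
If $J$ is a Jacobi function on $M$ and $m \ge 2$, then exactly one addition law $\oplus$ makes $F$ a field with zero element $0$ and satisfies
\begin{equation} \label{eq:jacobi}
J(\alpha,\beta)=\frac{1}{m}\sum_{\substack{x,y \in \hat{M}\\ x \oplus y=1}}\alpha(x)\beta(y)
\qquad \text{for all } \alpha,\beta \in M.
\end{equation}
\end{theorem}

Here is the idea of our proof. Over a finite field, characters play the role of powers, and Jacobi sums are the coefficients in the expansion of a ``power'' of $x+y$. We use this expansion to define addition. It can be written as
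\[
x \oplus y = x+y+x \ast y,
\]
where elements of $F$ are viewed as functions on $M$, and $\ast$ is convolution twisted by $J^*$. This formula makes sense for \emph{all} functions on $M$. In that larger setting $\ast$ is bilinear, so commutativity and associativity can be read off from (A) and (B). Condition (C) shows that $F$ is closed under $\oplus$, and finiteness supplies negatives. The field is built in \S \ref{s:field}, and \eqref{eq:jacobi} and uniqueness are checked in \S \ref{s:recover}. The only outside fact we use is orthogonality of characters, or equivalently Fourier inversion.

\subsection{Remarks}

These comments relate the argument to earlier work; the proof does not depend on them.

(a) The only previous proof that we know is the original one \cite[\S\S 2, 4--6]{Sno}, and we keep two of its ideas. The first is that (C) makes a partial Fourier transform of $J$ multiplicative: Lemma~\ref{lem:closed} below is a form of \cite[Lemmas 4.3 and 4.4]{Sno}. The second is that the solutions of $x \oplus y=1$ can be recovered from $J$ by Fourier inversion.

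The rest is different. Snowden encodes $J$ by a partially defined map from $\hat{M}$ to itself, proves that this map is injective, and determines its image with the help of a bound on sums of roots of unity. Two cases result. In each he constructs an addition and proves it associative by comparing triple character sums with an expanded form of (B). A further argument then excludes the second case. The present proof needs no analysis of this map, no expansion of (B), no triple character sums, and no second case.

(b) Our tools are classical. The binomial theorem for finite fields appears in Greene \cite[\S 2]{Gre}. The product $\ast$ is that of a twisted group algebra, with (B) as the cocycle condition, although we never need to know that $J^*$ is nowhere zero. The passage from $\ast$ to $\oplus$ is the circle operation from the theory of the Jacobson radical \cite{Jac}. Lemma~\ref{lem:neg} amounts to the known fact that a finite commutative semifield with more than two elements is a field; see \cite{HW} for semifields in this sense.

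(c) The proof accounts for the $\delta$ terms in $J^*$. The augmentation ideal in the group algebra of $(F,\oplus)$ is spanned by the elements $u_x=[x]-[0]$, and these obey the rule $u_{x \oplus y}=u_x+u_y+u_xu_y$. Hence $u_x \mapsto x$ identifies this ideal with the algebra of functions on $M$ under $\ast$. The values of $J^*$ are thus structure constants for the augmentation ideal, and (B) is its associative law.

(d) Condition (A) could be dropped from the definition, since it follows from (C) by exchanging $(\alpha_1,\alpha_2)$ with $(\alpha_3,\alpha_4)$. Also, the proof applies unchanged when $\bC$ is replaced by an algebraically closed field whose characteristic does not divide $m$.

\section{Construction of the field} \label{s:field}

From now on, $J$ is a Jacobi function on $M$ and $m \ge 2$. Call a function $f \colon M \to \bC$ \emph{multiplicative} if $f(\alpha\beta)=f(\alpha)f(\beta)$ for all $\alpha,\beta$. Such a function is either identically zero or a character. We may therefore identify $F$ with the set of multiplicative functions, letting $0$ be the zero function and letting $x \in \hat{M}$ be the function
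\[
x(\alpha)=\alpha(x)^{-1}.
\]
The multiplication of $F$ becomes the pointwise product. For arbitrary $f,g \colon M \to \bC$, put
\[
(f \ast g)(\chi)=\sum_{\alpha\beta=\chi}J^*(\alpha,\beta)f(\alpha)g(\beta),
\qquad
f \oplus g=f+g+f \ast g,
\]
where $+$ is the pointwise sum. If $x,y \in \hat{M}$ then $x(1)=y(1)=1$, so the two $\delta$ terms of $J^*$ contribute $-y-x$ to $x \ast y$. This gives the binomial formula
\begin{equation} \label{eq:binom}
(x \oplus y)(\chi)=\sum_{\alpha\beta=\chi}J(\alpha,\beta)x(\alpha)y(\beta)
\qquad \text{for } x,y \in \hat{M}.
\end{equation}

\begin{proposition} \label{prop:field}
Under $\oplus$ and the pointwise product, $F$ is a field with zero element $0$.
\end{proposition}

The non-zero elements of $F$ already form an abelian group under multiplication. The next three lemmas provide the other axioms.

\begin{lemma} \label{lem:laws}
On the set of all functions $M \to \bC$, the operation $\oplus$ is commutative and associative, with identity $0$. Moreover, $z(f \oplus g)=(zf) \oplus (zg)$ for all $z \in F$ and all functions $f,g$.
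\end{lemma}

\begin{proof}
The product $\ast$ is bilinear, and (A) makes it commutative. Thus $\oplus$ is commutative with identity $0$. The values of $(f \ast g) \ast h$ and $f \ast (g \ast h)$ at $\chi$ are linear combinations of the terms $f(\alpha)g(\beta)h(\gamma)$ with $\alpha\beta\gamma=\chi$, and the respective coefficients are the two sides of (B). Hence $\ast$ is associative, and both bracketings of $f \oplus g \oplus h$ equal
\[
f+g+h+f \ast g+f \ast h+g \ast h+f \ast g \ast h.
\]
Finally, $z(f \ast g)=(zf) \ast (zg)$ because $z$ is multiplicative, and this gives the last assertion.
\end{proof}

\begin{lemma} \label{lem:closed}
If $x,y \in F$ then $x \oplus y \in F$.
\end{lemma}

\begin{proof}
As $0$ is the identity, we may assume $x,y \in \hat{M}$. We must show that $w=x \oplus y$ is multiplicative. For $\chi,\psi \in M$, formula \eqref{eq:binom} gives
\begin{align*}
w(\chi)w(\psi)
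&=\sum_{\gamma,\eta \in M}J(\gamma,\chi\gamma^{-1})\,J(\eta,\psi\eta^{-1})\,x(\gamma\eta)\,y(\chi\psi\gamma^{-1}\eta^{-1})\\
&=\sum_{\alpha\beta=\chi\psi}x(\alpha)y(\beta)\sum_{\gamma \in M}J(\gamma,\chi\gamma^{-1})\,J(\beta\chi^{-1}\gamma,\alpha\gamma^{-1}),
\end{align*}
where we substituted $\eta=\alpha\gamma^{-1}$ and applied (A) to the second factor. By (C) with $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(1,\chi,\beta\chi^{-1},\alpha)$, the inner sum is $J(\alpha,\beta)$. The whole expression is therefore $w(\chi\psi)$.
\end{proof}

\begin{lemma} \label{lem:neg}
Every element of $F$ has an inverse in $F$ under $\oplus$.
\end{lemma}

\begin{proof}
Let $s \in F$ be the $\oplus$-sum of all elements of $F$. Since $m \ge 2$, we can choose $a \ne 1$ in $\hat{M}$. Multiplication by $a$ permutes $F$, so $as=s$ by distributivity. No element $s$ of the group $\hat{M}$ satisfies this equation, so $s=0$. Thus, for any $x \in F$, the sum of the elements other than $x$ is an inverse of $x$.
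\end{proof}

\section{Recovering the Jacobi function} \label{s:recover}

Together with Proposition~\ref{prop:field}, the next statement proves Theorem~\ref{thm:main}.

\begin{proposition}
The addition $\oplus$ satisfies \eqref{eq:jacobi}, and no other field addition on $F$ with zero element $0$ does so.
\end{proposition}

\begin{proof}
Let $e$ be the indicator function of $\{(x,y) \in \hat{M}^2 \mid x \oplus y=1\}$. The average over $M$ of a function $z \in F$ is $1$ if $z=1$, and is $0$ otherwise. Averaging \eqref{eq:binom} over $\chi$ therefore yields
\[
e(x,y)=\frac{1}{m}\sum_{\alpha,\beta \in M}J(\alpha,\beta)\,\alpha(x)^{-1}\beta(y)^{-1}.
\]
Fourier inversion on the group $M^2$, of order $m^2$, turns this into
\[
\sum_{x,y \in \hat{M}}e(x,y)\alpha(x)\beta(y)=mJ(\alpha,\beta),
\]
which is \eqref{eq:jacobi}.

For uniqueness, take any field addition $\oplus'$ with zero element $0$ that satisfies \eqref{eq:jacobi}. Since the Fourier transform is injective, the equations $x \oplus' y=1$ and $x \oplus y=1$ have the same solutions in $\hat{M}^2$. By distributivity, so do $x \oplus' y=z$ and $x \oplus y=z$, for each $z \in \hat{M}$. The remaining pairs in $\hat{M}^2$ have sum $0$ under both laws. As $0$ is the identity for both, the two laws coincide.
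\end{proof}

\begin{thebibliography}{Sno}

\bibitem[Gre]{Gre}
John Greene. Hypergeometric functions over finite fields. \emph{Trans. Amer. Math. Soc.} \textbf{301} (1987), 77--101.

\bibitem[HW]{HW}
Udo Hebisch, Hanns Joachim Weinert. \emph{Semirings: Algebraic Theory and Applications in Computer Science.} World Scientific, 1998.

\bibitem[Jac]{Jac}
Nathan Jacobson. The radical and semi-simplicity for arbitrary rings. \emph{Amer. J. Math.} \textbf{67} (1945), 300--320.

\bibitem[Sno]{Sno}
Andrew Snowden. A characterization of Jacobi sums. Preprint, 2024. \href{https://arxiv.org/abs/2411.15011}{\texttt{arXiv:2411.15011}}

\end{thebibliography}

\end{document}
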